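# An elementary proof of Andersén's theorem on differential equations with only entire solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersén classified the systems $z_i'=z_ip_i(z)$, with $p_i$ Laurent polynomials, whose solutions are entire and zero-free. His proof uses Nevanlinna theory and a growth version of Borel's theorem. We give a short proof of the full classification that uses neither. Its only analytic step is an estimate of one Taylor coefficient on one circle.

## 1. The theorem

A *unit* is an entire function without zeros. For an integer matrix $A$ with $n$ columns, $Z^A$ denotes the tuple of monomials in $Z=(Z_1,\dots,Z_n)$ whose exponents are the rows of $A$. We write $\alpha\cdot u=\sum\alpha_iu_i$.

Let $p=(p_1,\dots,p_n)$ be a tuple of Laurent polynomials. Write
$$p(Z)=\sum_{\alpha\in S}p_\alpha Z^\alpha,\qquad S\subset\mathbb Z^n\text{ finite},\quad p_\alpha\in\mathbb C^n\setminus\{0\},$$
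and consider, in complex time $t$, the system
$$z_i'=z_i\,p_i(z),\qquad z_i(0)=c_i\qquad(1\le i\le n).\tag{1}$$

**Theorem** (Andersén [1, Theorem 2]). *The following are equivalent.*

**(a)** *For all $c$ in some nonempty open set, all components of the solution of (1) are units.*

**(b)** *There is $A\in GL_n(\mathbb Z)$ such that, in the coordinates $w=z^A$, the system is triangular:*
$$w_{k+1}'=w_{k+1}\,\theta_k(w_1,\dots,w_k)\qquad(0\le k\le n-1).$$
*Here the $\theta_k$ are Laurent polynomials and $\theta_0$ is a constant.*

**(c)** *There are vectors $u_0,\dots,u_{n-1}\in\mathbb C^n$, Laurent polynomials $\theta_k$, and integer $(k-1)\times k$ matrices $a^{(k)}$ for $2\le k\le n$, such that*
$$p(Z)=u_0+\sum_{k=1}^{n-1}u_k\,\theta_k(Z^{E_k}),\qquad E_k=a^{(k+1)}\cdots a^{(n)},\qquad E_ku_k=0.\tag{2}$$

**(d)** *For every $c\in\mathbb C^n$ at which $p$ is defined, the solution of (1) is entire, and each component is a unit or identically zero.*

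In (d), "$p$ is defined at $c$" means that $c_i\neq0$ whenever $Z_i$ occurs in $p$ with a negative exponent.

Andersén's statement is (a)⇒(c)⇒(d), and his $M^{(k)}$ is our $Z^{E_k}$. Condition (b) is a convenient intermediate form.

*An index correction.* The condition on $u_k$ is printed in [1] as $a^{(k)}\cdots a^{(n)}u_k=0$. The proof there uses the condition $E_ku_k=0$ given in (2), which implies the printed one. With the printed index the converse would fail: for $n=3$, taking the $a^{(k)}$ to be coordinate projections, it would allow the equation $z_2'=z_2^2$.

## 2. Previous proofs and what is new

The only proofs I know are Andersén's, in [1] and in the published version [2]. Their main step is that $S$ cannot span $\mathbb Q^n$ when the solutions are units. Both prove this step using:

- the Nevanlinna characteristic and the first main theorem;
- the lemma on the logarithmic derivative, including higher derivatives, with its exceptional sets of radii;
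- a growth version of Borel's theorem [3] on sums of units, derived from these tools by an induction with Wronskians.

The present proof removes all three. It works in the field $K$ generated by the derivatives of the functions $\log z_i$. A few lines of algebra, with no estimates, show that every monomial $z^\alpha$ with $\alpha\in S$ belongs to $K$ (Lemma 1). A direct estimate shows that $K$ cannot contain a positive power of every $z_i$ unless the solution is constant (Lemma 2). The circle used in that estimate is read off from the Taylor coefficients, so no growth lemma or exceptional set is needed.

Beyond basic facts on power series and local solutions of differential equations, the only analytic input is Jensen's inequality. Let $\langle\,\cdot\,\rangle$ denote the mean over the circle $|t|=r$. If $F(t)=bt^\nu+\cdots$ is entire, $b\ne0$ and $r\ge1$, then
$$\langle\log|F|\rangle\ \ge\ \log|b|+\nu\log r\ \ge\ \log|b|.\tag{J}$$
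This is the sub-mean value property of $\log|F(t)/t^\nu|$.

**Credits.** The generic choice of initial point and the induction on dimension are Andersén's. Lemma 1 is the classical argument of differentiating a shortest relation; compare [3] and, in differential algebra, [5]. The principle that $e^g$ outgrows the derivatives of $g$ goes back to Borel [3]. Choosing a radius by means of a weighted maximal term is an idea from Wiman–Valiron theory [4]. The statement of Lemma 2 also follows from Nevanlinna theory. What is new here is its short direct proof and the resulting elementary proof of the theorem.

## 3. Two lemmas

Let $g_1,\dots,g_n$ be entire functions. Let $K$ be the field of meromorphic functions generated over $\mathbb C$ by all the derivatives $g_i^{(m)}$ with $m\ge1$. It is closed under differentiation.

**Lemma 1.** *Let $v_1,\dots,v_N$ be meromorphic functions with $v_j\notin K$ and $v_j'/v_j\in K$. If $v_1+\dots+v_N\in K$, then this sum is zero.*

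*Proof.* The hypotheses on $v_j$ are preserved when $v_j$ is multiplied by a nonzero element of $K$. Take a counterexample with $N$ minimal. After dividing by the sum, we may assume $\sum v_j=1$. Put $b_j=v_j'/v_j$. Differentiation gives $\sum b_jv_j=0$, and $b_N\ne0$ because $v_N$ is not constant. Hence
$$\sum_{j<N}(1-b_j/b_N)\,v_j=1.$$
The nonzero terms of this sum form a shorter counterexample. ∎

**Lemma 2.** *If $e^{g_1},\dots,e^{g_n}\in K$, then all the $g_i$ are constant.*

*Proof.* Write $e^{g_i}=P_i/Q_i$, where $P_i$ and $Q_i$ are polynomials in the derivatives of $g_1,\dots,g_n$ and are not identically zero as functions of $t$. Write $g_i=\sum_j a_{ij}t^j$, and suppose that some $g_i$ is not constant.

*Choice of the circle.* For $R\ge2$ put
$$B=\max_{1\le i\le n,\ j\ge1}\frac{|a_{ij}|R^j}{j}.$$
Since the $g_i$ are entire, the maximum is attained, say at $(i,j)=(l,k)$. Since some $g_i$ is not constant, $B\to\infty$ as $R\to\infty$. Take $R$ so large that $B\ge1$, and set
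$$q=1-\frac1{2k},\qquad r=qR\ge1,\qquad M=2kB\ge2.$$
Then $|a_{ij}|r^j\le Bjq^j$ for all $i$ and all $j\ge1$, with equality at $(l,k)$. Bernoulli's inequality gives $q^k\ge\frac12$, so
$$|a_{lk}|r^k\ge M/4.\tag{3}$$
On the other hand, for $|t|=r$ and $m\ge1$,
$$|g_i^{(m)}(t)|\le B\sum_{j\ge1}j^{m+1}q^j\le\frac{(m+1)!\,B}{(1-q)^{m+2}}\le(m+1)!\,M^{m+2}.\tag{4}$$
The middle inequality follows from $j^{m+1}\le(j+1)\cdots(j+m+1)$ and the binomial series.

*The estimate.* Let $F$ be one of the $2n$ fixed functions $P_i,Q_i$. By (4), $\log^+|F|=O(\log M)$ on $|t|=r$. Here and below the implied constants are independent of $R$. By (J),
$$\big\langle\,\big|\log|F|\big|\,\big\rangle=2\langle\log^+|F|\rangle-\langle\log|F|\rangle=O(\log M).$$
Since $\operatorname{Re}g_l=\log|P_l|-\log|Q_l|$, it follows that $\langle|\operatorname{Re}g_l|\rangle=O(\log M)$.

Termwise integration of the Taylor series gives $a_{lk}=2\langle t^{-k}\operatorname{Re}g_l\rangle$, because $k\ge1$. So (3) yields
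$$M/4\le|a_{lk}|r^k\le2\langle|\operatorname{Re}g_l|\rangle=O(\log M).$$
This is impossible, because $M\ge2B\to\infty$ as $R\to\infty$. ∎

## 4. Proof of the theorem

### (a) ⇒ (b)

We first show that **$S$ does not span $\mathbb Q^n$.**

For each $i$, the sum of any nonempty set of nonzero terms of $p_i$ is a nonzero Laurent polynomial. There are finitely many such sums, so we can choose $c$ in the given open set at which none of them vanishes. Write the solution starting at $c$ as $z_i=e^{g_i}$ with $g_i$ entire, and let $K$ be as in Section 3.

We have $p_i(z)=g_i'\in K$. Each nonzero term $v=\lambda z^\alpha$ of $p_i(z)$ satisfies $v'/v=\alpha\cdot g'\in K$. The terms of $p_i(z)$ lying outside $K$ have their sum in $K$, since that sum is $g_i'$ minus the other terms. By Lemma 1 the sum is zero. Evaluating at $t=0$ and using the choice of $c$, we see that there are no such terms. Thus
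$$z^\alpha\in K\qquad\text{for all }\alpha\in S.$$

Suppose that $S$ spans $\mathbb Q^n$. Then the group generated by $S$ contains $d\mathbb Z^n$ for some integer $d\ge1$, so $e^{dg_i}=z_i^d\in K$ for all $i$. The functions $dg_1,\dots,dg_n$ define the same field $K$, so they are constant by Lemma 2. Hence $p(c)=g'(0)=0$. As $S$ is nonempty, this contradicts the choice of $c$.

We now obtain (b) by induction on $n$. Since $S$ does not span, there is a primitive vector $u\in\mathbb Z^n$ with $\alpha\cdot u=0$ for all $\alpha\in S$. Choose $U\in GL_n(\mathbb Z)$ with last column $u$, and substitute $z=y^U$. The system becomes
$$(y_i'/y_i)_{i=1}^n=U^{-1}p(y^U).$$
The exponent of $y_n$ in $z^\alpha$ is $\alpha\cdot u=0$, so the right side does not involve $y_n$.

For $n=1$ this is (b). For $n>1$, the first $n-1$ equations form a system in $y_1,\dots,y_{n-1}$. It satisfies (a), because monomials in units are units and $z\mapsto(y_1,\dots,y_{n-1})$ is an open map on $(\mathbb C^*)^n$. By induction it is triangular in suitable monomial coordinates $w_1,\dots,w_{n-1}$. Put $w_n=y_n$.

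### (b) ⇒ (c)

Logarithmic differentiation of $w=z^A$ gives $Ap=(\theta_0,\dots,\theta_{n-1})^{\mathsf T}$. With $e_1,\dots,e_n$ the standard basis, set
$$u_0=\theta_0A^{-1}e_1,\qquad u_k=A^{-1}e_{k+1}\quad(1\le k\le n-1).$$
Let $a^{(n)}$ consist of the first $n-1$ rows of $A$, and let $a^{(k)}=(I_{k-1}\ \ 0)$ for $2\le k<n$. Then $E_k$ consists of the first $k$ rows of $A$. Therefore $z^{E_k}=(w_1,\dots,w_k)$ and $E_ku_k=0$, which gives (2).

### (c) ⇒ (d)

Let $L_k$ be the row space of $E_k$, and let $L_0=\{0\}$. Then $L_0\subset L_1\subset\dots\subset L_{n-1}$. The $k$-th summand of (2) has all its exponents in $L_k$, and $u_k$ annihilates $L_k$.

For $\alpha\in S$, let $\ell(\alpha)$ be the least $k$ with $\alpha\in L_k$. Each coefficient $p_\beta$ is a linear combination of the $u_k$ with $k\ge\ell(\beta)$. Hence, for $\alpha,\beta\in S$,
$$\alpha\cdot p_\beta=0\qquad\text{whenever }\ell(\alpha)\le\ell(\beta).\tag{5}$$

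Let $p$ be defined at $c$, and let $z(t)$ be the local solution of (1). The functions $z^\alpha$ with $\alpha\in S$ are holomorphic near $t=0$. By (1) and (5),
$$(z^\alpha)'=z^\alpha\sum_{\beta\in S,\ \ell(\beta)<\ell(\alpha)}(\alpha\cdot p_\beta)\,z^\beta.$$
If $h$ is entire, a local solution of $f'=fh$ extends to the entire function $f(0)\exp\int_0^th$. So, by induction on $\ell(\alpha)$, every $z^\alpha$ with $\alpha\in S$ extends to an entire function. The same then holds for each $p_i(z(t))$. Thus
$$z_i(t)=c_i\exp\int_0^tp_i(z(s))\,ds$$
is entire. It is a unit if $c_i\ne0$ and identically zero if $c_i=0$. By the identity theorem, (1) holds for all $t$.

### (d) ⇒ (a)

Take the open set $(\mathbb C^*)^n$. This completes the proof. ∎

## 5. Two consequences

Assume the equivalent conditions of the theorem. Taking $\beta=\alpha$ in (5) gives $\alpha\cdot p_\alpha=0$ for all $\alpha\in S$.

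**Volume preservation** ([1, Corollary 2]). The divergence of (1) with respect to $\bigwedge_i dz_i/z_i$ is
$$\sum_i z_i\frac{\partial p_i}{\partial z_i}=\sum_{\alpha\in S}(\alpha\cdot p_\alpha)z^\alpha=0.$$
So every complete Laurent polynomial vector field on $(\mathbb C^*)^n$ preserves this form. The separate induction used for this in [1] and [2] is not needed.

**Statement (d) covers every point where the vector field is holomorphic.** Suppose that $\alpha\in S$ and $\alpha_i<0$. Since $p_\alpha\neq0$ and $\alpha\cdot p_\alpha=0$, the vector $p_\alpha$ has a nonzero $j$-th component for some $j\ne i$. Then $z_jp_j$ has a pole along $z_i=0$. So the vector field $(z_jp_j)_j$ is holomorphic exactly where $p$ is defined.
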